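\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thmz}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\renewcommand{\d}{\mathrm d}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\X}{\mathfrak X}
\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Averaging for Poisson-Lie group actions}
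\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg conjectured that invariant Poisson cohomology injects into Poisson cohomology for every Poisson action of a compact Poisson-Lie group $G$. We show that, for connected $G$, this holds if and only if the dual group $G^*$ is unimodular. In particular, it fails for every compact semisimple group with its standard structure. Using the twisted lift of the action to cotangent paths, we prove that the conjecture does hold on unimodular Poisson manifolds, and we give a necessary and sufficient condition for the existence of an equivariant momentum map.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose that a compact connected Lie group $G$ acts on a Poisson manifold $(M,\pi)$ and preserves $\pi$. The invariant multivector fields form a subcomplex of the Poisson complex, whose cohomology $H^\bullet_\pi(M;G)$ is the \emph{invariant Poisson cohomology}. Averaging over $G$ projects onto this subcomplex, so the natural map
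\begin{equation}\label{eq:map}
H^\bullet_\pi(M;G)\longrightarrow H^\bullet_\pi(M)
\end{equation}
is injective. Averaging also produces an equivariant momentum map as soon as the infinitesimal generators are hamiltonian vector fields.

For a Poisson action of a Poisson-Lie group, the invariant multivector fields still form a subcomplex. However, $G$ no longer preserves $\pi$, and both arguments break down. Ginzburg, who studied these questions in \cite{Gi1,Gi2}, conjectured that \eqref{eq:map} remains injective for every Poisson action of a compact group. The conjecture is recorded as open by Caseiro and Fernandes \cite[Section 3]{CF}, and we know of no later progress. Our main result decides it for each connected group:

\begin{thmz}\label{thm:main}
For a compact connected Poisson-Lie group $G$, the following are equivalent:
\begin{enumerate}[(i)]
\item The map \eqref{eq:map} is injective for every Poisson action of $G$.
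\item The dual group $G^*$ is unimodular.
\end{enumerate}
\end{thmz}

Thus the conjecture fails for every compact semisimple group with the standard structure of Lu and Weinstein \cite{LW}. For $SU(2)$ it already fails for a free action on $S^3\times S^1$.

Our counterexamples can be interpreted through the work of Fernandes and Iglesias Ponte \cite{FI}. They lift a Poisson action to a hamiltonian action on the groupoid $\Sigma(M)$ of cotangent paths, by an explicit formula twisted by the dressing action. Its momentum map $J:\Sigma(M)\to G^*$ is both equivariant and a groupoid morphism. By the first property, the volume form of $G^*$ gives an invariant multivector field on $M$. By the second, this field is exact when $G^*$ is not unimodular. We construct an action, related to the lifted action on $\Sigma(G)$, for which a product of this field with a transverse one has no invariant primitive.

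The twisted lift gives positive results, for all compact groups. Recall that $M$ is \emph{unimodular} if it has a smooth positive density preserved by all hamiltonian vector fields.

\begin{thmz}\label{thm:unimodular}
For any Poisson action of a compact connected Poisson-Lie group $G$ on a unimodular Poisson manifold, the map \eqref{eq:map} is injective. If the double of $\gg$ is semisimple, as it is for the standard structure, then the action has a unique equivariant momentum map.
\end{thmz}

The second statement has no analogue for $\pi_G=0$, as one sees by taking $\pi=0$. The same method solves the existence problem for momentum maps of compact groups on arbitrary Poisson manifolds:

\begin{thmz}\label{thm:momentum}
Let $G$ be a compact connected Poisson-Lie group and let $T$ be a maximal torus on which $\pi_G$ vanishes (one always exists). A Poisson action of $G$ has an equivariant momentum map $M\to G^*$ if and only if the infinitesimal generators of $T$ are hamiltonian vector fields.
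\end{thmz}

The existence problem goes back to Lu \cite{Lu1,Lu2}, who found momentum maps, not necessarily equivariant, on simply connected symplectic manifolds. Ginzburg \cite{Gi1} treated actions preserving $\pi$. He also obtained infinitesimal momentum maps for compact semisimple groups whose generators all lie in $\pi^\sharp\Omega^1(M)$. Esposito and Nest \cite{EN} studied when infinitesimal momentum maps integrate on simply connected manifolds, with a full answer when $G^*$ is abelian or the Heisenberg group. Theorem \ref{thm:momentum} makes no assumption on the topology of $M$ or on the rank or integrability of $\pi$.

Section \ref{sec:basic} fixes conventions and recalls the twisted lift. Theorem \ref{thm:main} is proved in Section \ref{sec:cohomology}, and Theorems \ref{thm:unimodular} and \ref{thm:momentum} in Section \ref{sec:applications}.

\section{Basic notions}\label{sec:basic}

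Throughout the paper, $G$ is a compact connected Poisson-Lie group. General references are \cite{Lu1,LW}.

\subsection{Poisson actions}

We normalize the Schouten bracket so that, for vector fields $U,V$, a bivector field $B$, a function $c$ and a multivector field $P$,
\begin{equation}\label{eq:schouten}
[U\wedge V,P]=U\wedge\Lie_VP-V\wedge\Lie_UP,\qquad [cB,P]=c[B,P]-B\wedge i_{\d c}P.
\end{equation}
We write $\d_\pi=[\pi,\cdot\,]$, $\pi^\sharp\alpha=\pi(\alpha,\cdot)$ and $X_f=\d_\pi f=\pi(\cdot,\d f)$. Superscripts $L$ and $R$ denote left and right invariant multivector fields, and Lie algebras carry the bracket of left invariant fields. The generators $\psi(\xi)_m=\frac{\d}{\d t}\big|_0\exp(t\xi)m$ of an action then satisfy $[\psi(\xi),\psi(\eta)]=-\psi([\xi,\eta])$. We extend $\psi$ multiplicatively to $\wedge^\bullet\gg$.

Since $G$ is compact, $\pi_G=r^R-r^L$ for some $r\in\wedge^2\gg$ with $[r,r]$ invariant. An action on $(M,\pi)$ is Poisson if and only if
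\begin{equation}\label{eq:pi0}
\pi_0:=\pi-\psi(r)\quad\text{is $G$-invariant}.
\end{equation}
On invariant multivector fields we then have $\d_\pi=[\pi_0,\cdot\,]$.

We give $\gg^*$ the bracket $\langle[\beta,\gamma],\xi\rangle=(\ad_\xi r)(\beta,\gamma)$ and denote by $G^*$ the corresponding 1-connected group. Writing $r=\sum_k\xi_k\wedge\eta_k$, set
\[ \vartheta:=2\sum_k[\xi_k,\eta_k]\in\gg. \]
As $\gg$ is unimodular, $\tr\ad_\beta=-\langle\beta,\vartheta\rangle$ on $\gg^*$. Hence $G^*$ is unimodular if and only if $\vartheta=0$. Unimodularity of $\gg$ and \eqref{eq:schouten} also give
\begin{equation}\label{eq:top}
[\xi\wedge\eta,\sigma]=2[\xi,\eta]\wedge\sigma,\qquad(\xi,\eta\in\gg,\ \sigma\in\wedge^{\dim\gg-1}\gg).
\end{equation}

\begin{ex}\label{ex:standard}
Let $\kk$ be compact semisimple, with a maximal abelian subalgebra $\ft$ and a choice of positive roots. Choose root vectors $e_\alpha\in\kk\otimes\mathbb C$ with $\bar e_\alpha=-e_{-\alpha}$ and with Killing pairing $(e_\alpha,e_{-\alpha})=1$. Put
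\[ b_\alpha=\sqrt{-1}\,e_\alpha\wedge e_{-\alpha}\in\wedge^2\kk,\qquad H_\alpha=\sqrt{-1}\,[e_\alpha,e_{-\alpha}]\in\ft. \]
Then $H_\alpha$ is linear in $\alpha$, and $[b_\alpha,b_\alpha]=2H_\alpha\wedge b_\alpha$. The \emph{standard structure} is given by $r_\kk=\sum_{\alpha>0}b_\alpha$. Here $\vartheta=2\sum_{\alpha>0}H_\alpha$ is a regular element of $\ft$.
\end{ex}

\subsection{The double}\label{subsec:double}

Let $\fd=\gg\oplus\gg^*$ be the double, with its invariant pairing $\langle~,~\rangle$. A compact Poisson-Lie group is complete, so $\fd$ integrates to a group $D$ for which multiplication $G^*\times G\to D$ is a diffeomorphism. The dressing actions are defined by
\[ gu=(g\cdot u)\,g^u,\qquad(g,g^u\in G,\ \ u,g\cdot u\in G^*). \]
We identify $G^*$ with $S:=D/G$ and write $o$ for the base point. The map $\beta\mapsto\beta-r^\sharp\beta$ embeds the coadjoint representation equivariantly in $\fd$, that is,
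\begin{equation}\label{eq:Ad}
\Ad_g\beta=\Ad_g^*\beta+\Ad_g r^\sharp\beta-r^\sharp\Ad^*_g\beta.
\end{equation}
Its image $\fp$ satisfies $[\fp,\fp]\subset\gg$, and the bracket of $\gg\oplus\fp$ depends on $r$ only through $[r,r]$ (see \cite{D1}).

Let $\gg_0$ be the center of $\gg$ and $\gg_1,\dots,\gg_s$ its simple ideals. Suppose that, for some maximal torus $T$ and some choice of positive roots,
\begin{equation}\label{eq:normal}
r=\sum_{i=1}^s\lambda_i\,r_{\gg_i}+\tau,\qquad(\lambda_i\in\R,\ \tau\in\wedge^2\ft).
\end{equation}
Put $\lambda_0=0$ and $\ft_i=\ft\cap\gg_i$. Replacing $\tau$ by $0$ changes neither $[r,r]$ nor the subspace $\fb:=\ft+\gg^*$ of $\gg\oplus\fp$. The description of the standard double in \cite{LW} therefore gives:
\begin{enumerate}[(a)]
\item $\fd$ is the orthogonal sum of ideals $\fd_i=\gg_i\oplus\fp_i$. If $\lambda_i\ne0$ then $\fd_i\cong\gg_i\otimes\mathbb C$, and otherwise $\fp_i$ is an abelian ideal.
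\item $S$ is the product of the spaces $S_i=\exp(\fp_i)o$, which are symmetric of noncompact type or Euclidean. The group $D$ acts isometrically on each factor, and $\fd_j$ acts trivially on $S_i$ for $j\ne i$.
\item $\fb=\bigoplus_i\fb_i$, where $\fb_i$ is a Borel subalgebra of $\fd_i$ if $\lambda_i\neq0$, and is $\ft_i\ltimes\fp_i$ otherwise. It acts transitively on $S_i$. In particular, $\gg^*$ is solvable.
\end{enumerate}

\begin{prop}\label{prop:normal}
The element $r$ always has the form \eqref{eq:normal}.
\end{prop}

\begin{proof}
For simple $\gg$ this is the classification of Levendorskii and Soibelman \cite{LS}. In general we use induction on $s$. Fix $i\geq1$ and write $\gg=\gg_i\oplus\gg'$ and $r=\rho+\kappa+r'$, where $\rho\in\wedge^2\gg_i$, $r'\in\wedge^2\gg'$ and $\kappa$ is the mixed term. The mixed components of $[r,r]$ vanish. This says that $\kappa:\gg_i^*\to\gg'$ and its transpose are, up to sign, Lie algebra morphisms. Their domains are solvable, by induction and (c), so their images are abelian.

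Hence the image $\mathfrak c\subset\gg_i$ of the transpose is abelian and annihilates $[\gg_i^*,\gg_i^*]$, that is, it fixes $\rho$. If $\lambda_i\ne0$, then $\mathfrak c$ commutes with the regular element of Example \ref{ex:standard}, so $\mathfrak c\subset\ft_i$. If $\lambda_i=0$, then $\mathfrak c$ normalizes, hence centralizes, the abelian subalgebra $\operatorname{im}\rho^\sharp$, and we choose $\ft_i$ to contain both. Doing this for each $i$ puts all mixed terms in $\wedge^2\ft$.
\end{proof}

The maximal tori on which $\pi_G$ vanishes are the maximal tori of the stabilizer of $r$. They are conjugate in that group, so \eqref{eq:normal} holds for any of them. We fix one, $T$. By \eqref{eq:pi0} it preserves $\pi$ in every Poisson action, and by \eqref{eq:Ad} it normalizes $G^*$.

Each $\xi\in\ft$ is a character of $\gg^*$, so it integrates to a homomorphism $\chi_\xi:G^*\to\R$. As a function on $S$, it is $T$-invariant and satisfies $\chi_\xi(up)=\chi_\xi(u)+\chi_\xi(p)$. Its derivative at $uo$ along $\zeta\in\fd$ is $\langle\Ad_u^{-1}\zeta,\xi\rangle$. So $\chi_\xi$ depends only on those factors $S_i$ for which $\xi$ has a nonzero component in $\gg_i$. If $\fa\cong\ft^*$ denotes the $T$-fixed part of $\fp$, then
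\begin{equation}\label{eq:flat}
\chi_\xi(\exp(v)o)=\langle v,\xi\rangle,\qquad(v\in\fa),
\end{equation}
because the components of $v$ in $\gg$ and $\gg^*$ lie in the abelian subalgebra $\ft\oplus\fa$.

\subsection{Cotangent paths and the twisted lift}

Given a Poisson action, let $j:T^*M\to\gg^*$ be the transpose of $\psi$. A \emph{cotangent path} is a path $a:[0,1]\to T^*M$ whose base path $m(t)$ satisfies $\dot m=\pi^\sharp a$. Define $u(t)\in G^*$ by $\dot uu^{-1}=j(a)$ and $u(0)=e$, and put $J(a):=u(1)$. This is the groupoid morphism of Xu \cite{Xu}, written at the level of paths.

The next lemma is the lifting formula of \cite{FI}. We include a proof, since we do not assume that $M$ is integrable.

\begin{lem}\label{lem:lift}
Let $a$ be a cotangent path from $m_0$ to $m_1$ and let $g\in G$. Then
\[ \bar a(t):=g(t)\,a(t),\qquad g(t):=g^{J(a)u(t)^{-1}}, \]
is a cotangent path from $g^{J(a)}m_0$ to $gm_1$, and $J(\bar a)=g\cdot J(a)$.
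\end{lem}

\begin{proof}
We have $g(t)u(t)=\bar u(t)g(0)$, where $\bar u(t)=g(t)\cdot u(t)$. Differentiating gives
\[ \dot gg^{-1}=-\pr_\gg\Ad_{g(t)}j(a),\qquad \dot{\bar u}\bar u^{-1}=\Ad^*_{g(t)}j(a)=j(\bar a). \]
The second identity shows that $J(\bar a)=\bar u(1)=g\cdot J(a)$. By \eqref{eq:pi0} and \eqref{eq:Ad},
\[ \pi^\sharp\bar a=g(t)_*\pi^\sharp a-\psi(\pr_\gg\Ad_{g(t)}j(a)), \]
and by the first identity this is the velocity of $g(t)m(t)$.
\end{proof}

With our signs, a \emph{momentum map} is a smooth map $\mu:M\to G^*$ such that $\psi(\xi)=\pi(\cdot,\mu^*\theta_\xi)$ for all $\xi\in\gg$, where $\theta_\xi$ is the right invariant 1-form defined by $\xi$. Equivalently,
\begin{equation}\label{eq:mu}
\mu(m_1)=J(a)\,\mu(m_0)
\end{equation}
for every cotangent path $a$ from $m_0$ to $m_1$. Equivariance refers to the action of $G$ on $S=G^*$.

Finally, following Drinfeld \cite{D2}, we attach to each $m\in M$ the subspace
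\[ \fl_m:=\{\eta+j(\alpha):\ \eta\in\gg,\ \alpha\in T^*_mM,\ \psi(\eta)_m+\pi^\sharp\alpha=0\}\subset\fd. \]
It is Lagrangian. Indeed, $\eta'+\beta$ is orthogonal to $\fl_m$ exactly when the functional $(\eta,\alpha)\mapsto\beta(\eta)+\alpha(\psi(\eta'))$ has the form $\alpha'(\psi(\eta)+\pi^\sharp\alpha)$ for some $\alpha'\in T_m^*M$. This means that $\beta=j(\alpha')$ and $\psi(\eta')+\pi^\sharp\alpha'=0$.

\section{Invariant Poisson cohomology}\label{sec:cohomology}

We now prove the two implications of Theorem \ref{thm:main}.

\subsection{Weighted averaging}

Denote by $\overline P$ the average over $G$ of a multivector field $P$.

\begin{prop}\label{prop:average}
For any Poisson action of $G$,
\begin{equation}\label{eq:average}
\d_\pi\overline P=\overline{\d_\pi P+\psi(\vartheta)\wedge P}.
\end{equation}
If $\psi(\vartheta)$ is a hamiltonian vector field, then \eqref{eq:map} is injective.
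\end{prop}

\begin{proof}
The average of $\Lie_{\psi(\eta)}(\psi(\xi)\wedge P)$ is zero, so
\[ \overline{\psi(\xi)\wedge\Lie_{\psi(\eta)}P}=-\overline{\psi([\xi,\eta])\wedge P}. \]
By \eqref{eq:schouten}, it follows that $\overline{[\psi(r),P]}=-\overline{\psi(\vartheta)\wedge P}$. Also $\overline{[\pi_0,P]}=[\pi_0,\overline P]=\d_\pi\overline P$. Adding these gives \eqref{eq:average}.

Suppose that $\psi(\vartheta)=X_f$, and put $E(P)=\overline{e^{-f}P}$. Applying \eqref{eq:average} to $e^{-f}P$ gives $\d_\pi E(P)=E(\d_\pi P)$. In particular, $E(1)$ is a positive invariant Casimir. Therefore $P\mapsto E(P)/E(1)$ is a chain map to the invariant subcomplex, and it is the identity on that subcomplex.
\end{proof}

The case $\vartheta=0$ proves that (ii) implies (i) in Theorem \ref{thm:main}.

\subsection{Classes without invariant primitives}

For some product groups the failure of injectivity can be seen directly.

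\begin{ex}
Let $K$ be compact semisimple. The group $K\times K$, with $r=(r_\kk,-r_\kk)$, has a Poisson action on $(K,r_\kk^R-r_\kk^L)$ by left and right translations. The trivector field $\d_\pi r_\kk^R=-[r_\kk,r_\kk]^R$ is nonzero and bi-invariant, while $K$ has no nonzero bi-invariant bivector field. So \eqref{eq:map} is not injective in degree $3$.
\end{ex}

To prove that (i) implies (ii) we need an example for every $G$ with $\vartheta\ne0$. For such a group, some $\lambda_i$ in \eqref{eq:normal} is nonzero. Letting $G$ act through the adjoint group of $\gg_i$, we may assume that $\gg$ is simple and that $r=\lambda r_\gg+\tau$ with $\lambda\neq0$.

Let $n=\dim G$, let $\alpha_1,\dots,\alpha_\ell$ be the simple roots, and write $\alpha=\sum_kn_k(\alpha)\alpha_k$ and $H_k=H_{\alpha_k}$. On the cube $N=(-1,1)^\ell$ define, for $\alpha>0$,
\[ x^\alpha=\prod_kx_k^{n_k(\alpha)},\qquad c_\alpha=-c_{-\alpha}=\frac{1+x^\alpha}{1-x^\alpha},\qquad Y_k=-2x_k\frac{\partial}{\partial x_k}. \]
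Let $G$ act on $M=G\times N$ by left translations, and set
\begin{equation}\label{eq:example}
\pi=r^R-\lambda\Lambda,\qquad\Lambda=\sum_{\alpha>0}c_\alpha b_\alpha^L+\sum_kH_k^L\wedge Y_k.
\end{equation}
The function $\sum c_\alpha b_\alpha$ is the trigonometric dynamical $r$-matrix of \cite{EV}, in the compact form used in \cite{Lu3}, continued across the hyperplanes $x_k=0$. The next lemma is the dynamical Yang-Baxter equation for it.

\begin{lem}\label{lem:poisson}
The bivector field \eqref{eq:example} is Poisson, and the action of $G$ is a Poisson action.
\end{lem}

\begin{proof}
The functions $c_\alpha$ satisfy
\begin{gather}
Y_k(c_\alpha)=n_k(\alpha)(1-c_\alpha^2),\label{eq:c1}\\
c_\alpha c_\beta+c_\beta c_\gamma+c_\gamma c_\alpha=-1\qquad(\alpha+\beta+\gamma=0).\label{eq:c2}
\end{gather}
Put $R(x)=\sum_{\alpha>0}c_\alpha(x)b_\alpha$, so that $R(0)=r_\gg$. The algebraic bracket $[R,R]$ is the sum of $\sum_{\alpha>0}2c_\alpha^2H_\alpha\wedge b_\alpha$ and of terms in $e_\alpha\wedge e_\beta\wedge e_\gamma$ with $\alpha+\beta+\gamma=0$. Since $(e_\alpha,[e_\beta,e_\gamma])$ is cyclically symmetric, the coefficient of such a term is a constant times the left side of \eqref{eq:c2}, so it does not depend on $x$. Hence
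\[ [R,R]=[r_\gg,r_\gg]+2\sum_{\alpha>0}(c_\alpha^2-1)H_\alpha\wedge b_\alpha. \]
The bivector field $\Theta=\sum_kH_k^L\wedge Y_k$ satisfies $[\Theta,\Theta]=0$. By \eqref{eq:schouten} and \eqref{eq:c1},
\[ [\Theta,R^L]=\sum_{\alpha>0}(1-c_\alpha^2)(H_\alpha\wedge b_\alpha)^L. \]
Thus $[\Lambda,\Lambda]=[r_\gg,r_\gg]^L$. As $\Lambda$ is invariant, $[r^R,\Lambda]=0$. Also $[r^R,r^R]=-\lambda^2[r_\gg,r_\gg]^R$, and $[r_\gg,r_\gg]$ is $\Ad$-invariant. We conclude that $[\pi,\pi]=0$. The action is Poisson by \eqref{eq:pi0}, since $\psi(r)=r^R$.
\end{proof}

Fix $0\ne\phi\in\wedge^n\gg$ and put $V_0=Y_1\wedge\dots\wedge Y_\ell$. The multivector field
\[ Q:=\phi^L\wedge V_0=\phi^R\wedge V_0 \]
is invariant, and it is a cocycle because it has top degree. The following proposition completes the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:kernel}
The class of $Q$ is zero in $H^{n+\ell}_\pi(M)$ and nonzero in $H^{n+\ell}_\pi(M;G)$.
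\end{prop}

\begin{proof}
We use repeatedly that a product of more than $n$ vectors tangent to $G$, or of more than $\ell$ vectors tangent to $N$, vanishes.

Since $\vartheta\neq0$, there is $\sigma\in\wedge^{n-1}\gg$ with $\vartheta\wedge\sigma=-\phi$. By invariance of $\Lambda$ and \eqref{eq:top},
\[ \d_\pi\sigma^R=[r^R,\sigma^R]=-(\vartheta\wedge\sigma)^R=\phi^R. \]
The $Y_k$ commute, so \eqref{eq:schouten} gives $\d_\pi V_0=\lambda\sum_{\alpha>0}b_\alpha^L\wedge i_{\d c_\alpha}V_0$. Hence $\sigma^R\wedge\d_\pi V_0=0$, and
\[ Q=\d_\pi(\sigma^R\wedge V_0). \]

We now compute the invariant coboundaries of top degree. On invariant fields, $\d_\pi=-\lambda[\Lambda,\cdot\,]$. An invariant field of degree $n+\ell-1$ is a sum of terms of two kinds: $\phi^L\wedge V'$ with $V'\in\X^{\ell-1}(N)$, and $\omega^L\wedge V$ with $\omega\in\wedge^{n-1}\gg$ and $V\in\X^\ell(N)$. By \eqref{eq:schouten} and \eqref{eq:top}, we have $[\Lambda,\phi^L\wedge V']=0$ and
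\begin{equation}\label{eq:coboundary}
[\Lambda,\omega^L\wedge V]=\sum_k(H_k\wedge\omega)^L\wedge\Big(\Lie_{Y_k}V+2\sum_{\alpha>0}n_k(\alpha)c_\alpha V\Big).
\end{equation}
Consider the Laurent polynomial
\[ \Delta=\prod_{\alpha>0}(1-x^\alpha)(1-x^{-\alpha}),\qquad\text{which satisfies}\quad \frac{Y_k(\Delta)}{\Delta}=2\sum_{\alpha>0}n_k(\alpha)c_\alpha. \]
Off the coordinate hyperplanes we can write $V=wV_0$, where $x_1\cdots x_\ell\,w$ is smooth on $N$. The expression in large parentheses in \eqref{eq:coboundary} is then $\Delta^{-1}Y_k(\Delta w)V_0$. So if $Q$ had an invariant primitive, we would have
\begin{equation}\label{eq:impossible}
\Delta=\sum_kY_k(\Delta w_k),\qquad x_1\cdots x_\ell\,w_k\in C^\infty(N).
\end{equation}
Clearing denominators and taking Taylor series at $0$, we may read \eqref{eq:impossible} as an identity of formal Laurent series. The right side has no constant term, because $Y_k=-2x_k\partial/\partial x_k$. The constant term of $\Delta$ is its mean over the torus $|x_1|=\dots=|x_\ell|=1$ in $\mathbb C^\ell$. There $\Delta=\prod_{\alpha>0}|1-x^\alpha|^2$, so this mean is positive. This is a contradiction.
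\end{proof}

\begin{ex}
For $G=SU(2)$ one can take $M$ closed. Let $N=\R/2\pi\mathbb Z$, with coordinate $y$, and put $c_\alpha=\cos y$ and $Y_1=-\sin y\,\partial_y$. Then \eqref{eq:c1} holds, so \eqref{eq:example} defines a Poisson action on $S^3\times S^1$, and $Q$ is exact as before. By \eqref{eq:coboundary}, an invariant primitive would give a smooth solution of $v'\sin y-3v\cos y=\sin y$, that is, of
\[ \left(\frac{v}{\sin^3y}\right)'=\frac1{\sin^3y}. \]
There is none, since the right side has residue $1/2$ at $y=0$.
\end{ex}

\begin{rem}
The lift of left translations to $\Sigma(G)\cong D$ is left multiplication, and its momentum map is the projection $J:D\to S$ (see \cite{FI}). The region $x_k>0$ of our example resembles the $G$-saturation of a Weyl chamber in $D$, a phase space of the kind studied in \cite{AF}. If $x^\alpha=e^{-2\alpha(v)}$, then $\Delta$ is a multiple of $\prod\sinh^2\alpha(v)$, the volume density of $S$ in polar coordinates. For $SU(2)$, the obstruction is the term linear in the radius in the volume of a hyperbolic ball.
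\end{rem}

\section{Applications of the twisted lift}\label{sec:applications}

Theorems \ref{thm:unimodular} and \ref{thm:momentum} both follow from one fact: a momentum map can be rebuilt from a hamiltonian for a single generator. We obtain it by reducing the cocycle $J$ with a fixed point theorem, a device familiar from ergodic theory \cite{Zi}.

\subsection{From one hamiltonian to a momentum map}

Consider a Poisson action of $G$, and suppose that for some $\xi\in\ft$,
\begin{equation}\label{eq:hyp}
\psi(\xi)=X_f+Z,\qquad\text{with $Z$ a $G$-invariant vector field}.
\end{equation}
Since $T$ preserves $\pi$, $\psi(\xi)$ and $Z$, we may and do assume that $f$ is $T$-invariant. For $m\in M$ define $F_m:D\to\R$ by
\[ F_m(ug):=\chi_\xi(u)+f(gm),\qquad(u\in G^*,\ g\in G). \]
This function is invariant under left translation by $T$.

\begin{lem}\label{lem:F}
For $q\in D$, $g\in G$ and any cotangent path $a$ from $m_0$ to $m_1$,
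\begin{equation}\label{eq:F}
F_{gm}(q)=F_m(qg),\qquad F_{m_1}(q)=F_{m_0}(qJ(a))-\int_0^1\langle a,Z\rangle\,\d t.
\end{equation}
Moreover, $\zeta^LF_m$ is constant on $D$ for every $\zeta\in\fl_m$.
\end{lem}

\begin{proof}
The first identity is clear. By \eqref{eq:hyp}, the derivative of $f$ along a cotangent path $a$ is $\langle j(a),\xi\rangle-\langle a,Z\rangle$. Apply this to the path $\bar a$ of Lemma \ref{lem:lift}. Since $Z$ is invariant, $\langle\bar a,Z\rangle=\langle a,Z\rangle$, and integration gives
\[ f(gm_1)-f(g^{J(a)}m_0)=\chi_\xi(g\cdot J(a))-\int_0^1\langle a,Z\rangle\,\d t. \]
As $ugJ(a)=u\,(g\cdot J(a))\,g^{J(a)}$, this is the second identity.

Now differentiate \eqref{eq:F}. The derivative of $m\mapsto F_m$ along $\psi(\eta)_m+\pi^\sharp\alpha$ is $(\eta+j(\alpha))^LF_m-\langle\alpha,Z\rangle$. When this tangent vector is zero, we get the last statement.
\end{proof}

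For $I\subset\{1,\dots,s\}$, a subscript $I$ denotes the sum or product of the corresponding factors in Section \ref{subsec:double}, and $G_I\subset G$ is the connected subgroup with Lie algebra $\gg_I$. For $p\in S_I$, let $\kk_p\subset\fd_I$ be its stabilizer. It is conjugate to $\gg_I$, so it is Lagrangian in $\fd_I$. Its only fixed point in $S_I$ is $p$, because $\gg_I$ fixes no nonzero vector of $\fp_I$.

\begin{lem}\label{lem:constant}
Let $h\in C^\infty(D)$ be invariant under left translation by $T$ and $G^*$, and let $p\in S_I$. If $\zeta^Lh$ is constant for every $\zeta\in\kk_p$, then $h$ is constant on $G_I$.
\end{lem}

\begin{proof}
The function $h$ is bounded, so these constants are zero. At $q\in D$, the derivative $\zeta^Lh$ also vanishes for $\zeta\in\Ad_q^{-1}\fb$. Since $\fb_I$ acts transitively on $S_I$, we have $\fd_I=\Ad_q^{-1}\fb_I+\kk_p$. Hence $\zeta^Lh=0$ for all $\zeta\in\fd_I$.
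\end{proof}

For the next two statements, assume that $\xi\in\ft\cap[\gg,\gg]$, and let $I$ be the set of indices $i$ for which $\xi$ has a nonzero component in $\gg_i$. We regard $\chi_\xi$ as a function on $S_I$, and write $\osc$ for maximum minus minimum.

\begin{lem}\label{lem:osc}
There is a constant $C$ such that, for all $p,p'\in S_I$,
\[ \dist(p,p')\le C\osc_{g\in G_I}\big(\chi_\xi(gp)-\chi_\xi(gp')\big). \]
\end{lem}

\begin{proof}
The function $q\mapsto\chi_\xi(qp)-\chi_\xi(qp')$ on $D$ is left $G^*$-invariant, and $G$ acts on $S_I$ through $G_I$. So its oscillation over $G_I$ equals its oscillation over $D$. Both sides of the inequality are therefore $D$-invariant, and we may assume that $p'=o$ and $p=\exp(v)o$ with $v\in\fa\cap\fp_I$.

By \eqref{eq:flat}, the function then takes all the values $\langle wv,\xi\rangle$, where $w$ runs over the Weyl group $W$ of $G_I$. These values have mean zero. Moreover $W\xi$ spans $\ft_I$, since the $\ft_i$ are pairwise inequivalent irreducible $W$-modules. Hence $\osc_w\langle wv,\xi\rangle$ is a norm in $v$, and it is comparable to $|v|=\dist(p,o)$.
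\end{proof}

\begin{prop}\label{prop:rebuild}
If \eqref{eq:hyp} holds, there is a smooth $G$-equivariant map $\mu:M\to S_I$ which satisfies \eqref{eq:mu} and has $\kk_{\mu(m)}\subset\fl_m$ for all $m$. In particular, $\psi(\xi)$ is the hamiltonian vector field of $\chi_\xi\circ\mu$.
\end{prop}

\begin{proof}
Let $\Gamma_m\subset D$ be the group of those $\gamma$ for which $F_m(q\gamma)-F_m(q)$ does not depend on $q$. By Lemma \ref{lem:F}, it contains $\exp\fl_m$. The function $F_m(q)-\chi_\xi(qo)$ takes its values in $f(Gm)$. So for $\gamma\in\Gamma_m$, Lemma \ref{lem:osc} gives, in $S_I$,
\[ \dist(\gamma o,o)\le2C\osc_{Gm}f. \]
Thus $\Gamma_m$ has a bounded orbit in the complete, simply connected, nonpositively curved manifold $S_I$. By Cartan's theorem \cite[II.2.8]{BH}, it fixes a point $p$.

It follows that $\fl_m\subset\kk_p\oplus\fd_I^\perp$. Taking orthogonals gives $\kk_p\subset\fl_m$. So $p$ is the only fixed point of $\Gamma_m$, and we set $\mu(m):=p$. By \eqref{eq:F},
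\[ \Gamma_{gm}=g\Gamma_mg^{-1},\qquad\Gamma_{m_1}=J(a)\Gamma_{m_0}J(a)^{-1}. \]
Hence $\mu$ is equivariant and satisfies \eqref{eq:mu}.

It remains to prove that $\mu$ is smooth. Put $\varphi_g(p)=\chi_\xi(gp)-\chi_\xi(p)$. Lemma \ref{lem:constant}, applied to $h(q)=F_m(q)-\chi_\xi(q\mu(m))$, gives
\begin{equation}\label{eq:coordinates}
\varphi_g(\mu(m))=f(gm)-f(m),\qquad(g\in G_I).
\end{equation}
By Lemma \ref{lem:osc}, $\dist(p,p')\le2C\sup_g|\varphi_g(p)-\varphi_g(p')|$. Together with \eqref{eq:coordinates}, this shows that $\mu$ is continuous. Letting $p'\to p$ in the same inequality shows that the differentials $\d_p\varphi_g$ span $T_p^*S_I$. So near each point finitely many of the $\varphi_g$ form a coordinate system, and $\mu$ is smooth by \eqref{eq:coordinates}.

The last statement follows by applying $\chi_\xi$ to \eqref{eq:mu} and differentiating.
\end{proof}

\subsection{Unimodular Poisson manifolds}

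The element $\vartheta$ is known to enter the modular class of Poisson $G$-spaces (see \cite{ELW,CF}). This is what provides the hypothesis \eqref{eq:hyp}.

\begin{proof}[Proof of Theorem \ref{thm:unimodular}]
Fix a $G$-invariant positive density $\nu$ on $M$. For a bivector field $B$, let $Z_B$ be the vector field $k\mapsto\operatorname{div}_\nu B(\cdot,\d k)$. If $U$ and $V$ are divergence free, then $Z_{U\wedge V}=[U,V]$. By \eqref{eq:pi0}, the modular vector field is therefore
\[ Z_\pi=Z_{\pi_0}-\tfrac12\psi(\vartheta), \]
and $Z_{\pi_0}$ is invariant. If the hamiltonian vector fields preserve $e^f\nu$, then $Z_\pi=X_f$, so that
\[ \psi(\vartheta)=X_{-2f}+2Z_{\pi_0}. \]
By \eqref{eq:normal}, $\vartheta$ lies in $\ft\cap[\gg,\gg]$, and the corresponding index set is $I=\{i:\lambda_i\ne0\}$. Proposition \ref{prop:rebuild} shows that $\psi(\vartheta)$ is hamiltonian. Hence \eqref{eq:map} is injective, by Proposition \ref{prop:average}.

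If $\fd$ is semisimple, then $S_I=S$, so Proposition \ref{prop:rebuild} provides an equivariant momentum map. For any such map $\mu$, equivariance and \eqref{eq:mu} show that $\fl_m$ fixes $\mu(m)$. Thus $\kk_{\mu(m)}=\fl_m$ by dimension, and this determines $\mu(m)$.
\end{proof}

\subsection{Existence of momentum maps}

\begin{proof}[Proof of Theorem \ref{thm:momentum}]
If $\mu$ is a momentum map and $\xi\in\ft$, then $\chi_\xi\circ\mu$ is a hamiltonian for $\psi(\xi)$.

Conversely, assume that the generators of $T$ are hamiltonian. Choose $\xi\in\ft\cap[\gg,\gg]$ with a nonzero component in every simple ideal, so that $I=\{1,\dots,s\}$ and $S=S_0\times S_I$. Proposition \ref{prop:rebuild} gives an equivariant map $\mu_I:M\to S_I$ satisfying \eqref{eq:mu}.

As $z$ runs over a basis of the center $\gg_0$, the functions $\chi_z$ are global coordinates on $S_0$, by \eqref{eq:flat}. In these coordinates $G$ acts trivially, and $u\in G^*$ translates by $\chi_z(u)$. Choose a $T$-invariant hamiltonian $f_z$ for $\psi(z)$, and let $F_m$ be the functions associated with $z$, $f_z$ and $Z=0$. Since $\kk_{\mu_I(m)}\subset\fl_m$, Lemmas \ref{lem:F} and \ref{lem:constant} apply to $h(q)=F_m(q)-\chi_z(qo)$. They show that $f_z$ is invariant under $G_I$, hence under $G=TG_I$.

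Along a cotangent path we have $f_z(m_1)-f_z(m_0)=\chi_z(J(a))$. So the $f_z$ define an equivariant map $\mu_0:M\to S_0$ satisfying \eqref{eq:mu}, and $(\mu_0,\mu_I)$ is an equivariant momentum map.
\end{proof}

\begin{rem}
When $\fd$ is semisimple, Proposition \ref{prop:rebuild} shows that an action has an equivariant momentum map if and only if the single vector field $\psi(\vartheta)$ is hamiltonian. For these groups, the weighted average of Proposition \ref{prop:average} is therefore available exactly for hamiltonian actions.
\end{rem}

All the classes that we found in the kernel of \eqref{eq:map} have degree at least $3$. We leave open whether there are examples of lower degree, and whether $M$ can be chosen closed for every $G$ with non-unimodular dual.

\end{document}
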